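\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntt}[thm]{Notation}
\newtheorem{fact}[thm]{Facts}
\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Finite differences and higher order minimal families]{Finite differences and higher order minimal families on Fano manifolds with nef Chern characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano manifolds, minimal rational curves, Chern characters, rational subvarieties.}
\subjclass[2020]{Primary 14J45, Secondary 14C17, 14M20.}

\begin{abstract}
We give a short proof of the theorem of Suzuki and Nagaoka on higher order minimal families of rational curves and rational subvarieties of Fano manifolds with nef Chern characters. Passing to a minimal family acts on Chern characters as a difference operator, so the only combinatorics required is Pascal's rule. The proof uses no characterization of projective spaces or quadrics, and it includes the cases excluded from the original statement.
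\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold, that is, a smooth complex projective variety of positive dimension such that $-K_X$ is ample. Mori \cite{Mo} showed that rational curves cover $X$. Those of least anticanonical degree through a general point are parametrized by projective manifolds, the \textit{minimal families}, and $X\vdash H_1$ means that $H_1$ is one of these. The construction can be repeated as long as it produces Fano manifolds. This gives Suzuki's \textit{higher order minimal families} $X\vdash H_1\vdash\cdots\vdash H_i$ (\cite{Su1}). The least length $i$ of such a chain with $H_i$ not Fano is denoted by $\underline{N}_X$.

Positivity of Chern characters makes these chains long and produces rational subvarieties. The first results of this kind were the following:
\begin{enumerate}
\item De Jong and Starr \cite{JS} found rational surfaces through general points when $\ch_2(X)$ is nef and the pseudo-index is at least $3$.
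\item Araujo and Castravet \cite{AC} computed the Chern characters of $H_1$. Under some conditions on $H_1$, they found rational $3$-folds through general points when $\ch_2(X)$ is weakly positive and $\ch_3(X)$ is nef.
\end{enumerate}
The purpose of this paper is to give a simple proof of the general statement:

\begin{thm}\label{main}
Let $N\ge2$, and let $X$ be a Fano manifold such that $\ch_2(X),\ldots,\ch_N(X)$ are nef. Assume that $\dim H_1\ge N^2-N-1$ for some family $X\vdash H_1$. Then:
\begin{enumerate}
\item $\underline{N}_X\ge N$.
\item $X$ is covered by rational $N$-folds: a general point of $X$ lies on a rational subvariety of dimension $N$.
\end{enumerate}
\end{thm}

Suzuki \cite[Theorem 1.1]{Su1} proved this for $N\le100$. In (2) he also assumed that $H_1$ is not a quadric and that some chain $H_1\vdash\cdots\vdash H_{N-1}$ contains no projective space. He expresses $\ch_j(H_i)$ through coefficients $b_{(i,j,k)}$, defined by a recursion involving Bernoulli numbers, and checks the necessary positivity by computer. Nagaoka \cite{Na} solved the recursion with generating functions and so removed the bound on $N$. He reports that Minami obtained the same conclusion by another method, and generalizations are announced in \cite{Min}. Our concern is the proof, and we claim no priority for the statement.

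The Suzuki--Nagaoka argument also has a substantial geometric part. Its formulas require the curves parametrized by $H_i$ to have degree $a_i=1$ for the natural polarization of $H_{i-1}$. To treat the other possibilities, it invokes the numerical characterizations of projective spaces and quadrics (\cite{CMSB}, \cite{Mi}, \cite{DH}) and Casagrande's theorem on Picard numbers of divisors (\cite{Ca}).

We use neither the coefficients $b_{(i,j,k)}$ nor these theorems. We encode a combination of Chern characters by a polynomial $f(t)$, and observe that passing to a minimal family replaces $f(t)$ by $f(t)-f(t-1)$. Applied to binomial polynomials, this gives one inequality for $c_1(H_i)$ (Proposition \ref{bound}). That inequality shows that $H_i$ is Fano, bounds $\dim H_{i+1}$ from below, and bounds $a_{i+1}$ from above. The value $a_2=2$ need not be excluded, since it only changes the initial polynomial.

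Several ingredients come from earlier work. The difference formula (Proposition \ref{diff}) is an inverted form of \cite[Proposition 1.3]{AC}, and our proof of it shortens the Riemann--Roch computation given there, which follows Druel \cite{Dr}. The polynomials $P_m$ and $R_m/2$ of Section 3 occur in Suzuki's later paper \cite[Proposition 3.5]{Su2}, where they are derived from Nagaoka's formulas as generating polynomials of the $b_{(i,j,k)}$. The use of $\dim H_{i+1}<\dim H_i$ to bound $a_{i+1}$ appears in \cite[Section 4]{Su2}, under strict positivity assumptions which rule out $a_2=2$. Finally, we build rational subvarieties as iterated cones that avoid singular curves, as in \cite{AC}, \cite{Su1} and \cite{Su2}.

Section 2 collects the background on rational curves, and Section 3 introduces the polynomials. Section 4 contains the difference formula and the inequality, from which Theorem \ref{main} is deduced in Section 5.

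\section{Minimal families of rational curves}

Cycle classes are taken in Chow rings with rational coefficients, and subvarieties are closed and irreducible. We use the same letter for a line bundle and its first Chern class.

\begin{dfn}
A class $\alpha$ of codimension $r$ on a projective manifold is \textit{nef} if $\alpha\cdot Z\ge0$ for all subvarieties $Z$ of dimension $r$. We write $\alpha\ge\beta$ if $\alpha-\beta$ is nef. Note that the product of a nef class and an ample $\QQ$-divisor is nef.
\end{dfn}

\begin{dfn}\label{family}
Let $Y$ be a Fano manifold and $y\in Y$ a general point. We write $Y\vdash H$ if $H$ is an irreducible component of $\mathrm{RatCurves}^n(Y,y)$ (see \cite[II.2]{Ko}) whose curves have the least anticanonical degree among rational curves through $y$. We denote by $\pi:U\to H$ the universal family, by $e:U\to Y$ the evaluation map, and by $C$ a curve of the family. For a class $\alpha$ on $Y$ we put $T(\alpha):=\pi_*e^*\alpha$.
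\end{dfn}

We rely on the following standard properties, which are all recalled in \cite[Section 2]{AC}.

\begin{fact}\label{facts}
Let $Y\vdash H$ be as above.
\begin{enumerate}
\item (\cite[II.2, II.3, IV.2.9]{Ko}) $H$ is a projective manifold, its curves are free, and
$$\dim H+2=-K_Y\cdot C\le\dim Y+1.$$
The map $\pi$ is a $\PP^1$-bundle with a section $\Sigma\cong H$ such that $e(\Sigma)=\{y\}$. By bend-and-break, every curve contracted by $e$ lies in $\Sigma$.
\item (\cite[Proposition 3.7]{Dr}) $T_H\cong\pi_*\bigl((e^*T_Y/T_\pi)(-\Sigma)\bigr)$.
\item (\cite[Theorems 3.3 and 3.4]{Ke}) The line bundle $L:=\OO_U(-\Sigma)|_\Sigma$ on $H$ is ample; it is called the \textit{polarization} of $H$. The set $H^{\rm sing}\subset H$ parametrizing curves singular at $y$ is finite.
\item (\cite[V.3.7.5]{Ko}) If a subvariety $Z\subset H$ is disjoint from $H^{\rm sing}$, then $e$ is generically injective on $\pi^{-1}(Z)$.
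\end{enumerate}
\end{fact}

\begin{lem}\label{Tlem}
Let $\alpha$ be a class of positive codimension on $Y$, and $D$ a $\QQ$-divisor with $D\cdot C=1$.
\begin{enumerate}
\item $\Sigma\cdot e^*\alpha=0$ and $T_\pi\cong\OO_U(2\Sigma)\otimes\pi^*L$.
\item $T(\alpha D^m)=T(\alpha)L^m$ and $T(D^{m+1})=L^m$ for $m\ge0$.
\item If $\alpha$ is nef, then so is $T(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Sigma\cdot e^*\alpha=0$ because $e(\Sigma)$ is a point. A divisor class on $U$ is determined by its degree on the fibers and its restriction to $\Sigma$. Since $T_\pi|_\Sigma\cong\OO_U(\Sigma)|_\Sigma=L^{-1}$, this gives the formula for $T_\pi$, and also $e^*D=\Sigma+\pi^*L$. Now (2) follows from the projection formula and $T(D)=1$. For (3), use $T(\alpha)\cdot Z=\alpha\cdot e_*\pi^*Z$.
\end{proof}

The next lemma is needed only for Theorem \ref{main}(2).

\begin{lem}\label{cone}
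Let $S\subset Y$ be a finite set, and let $Y\vdash H$ be a family through a general point $y\in Y\setminus S$.
\begin{enumerate}
\item The set $S':=\pi(e^{-1}(S))\cup H^{\rm sing}$ is finite. If $H$ contains a rational $k$-fold disjoint from $S'$, then $Y$ contains a rational $(k+1)$-fold through $y$ disjoint from $S$.
\item Assume that $H$ is Fano, and that $S=\emptyset$ or $\dim Y\ge3$. Then $Y$ contains a rational surface through $y$ disjoint from $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $S'$ is finite by Facts \ref{facts}(1) and (3). Let $Z\subset H$ be a rational $k$-fold disjoint from $\pi(e^{-1}(S))$. As $\pi$ has a section, $\pi^{-1}(Z)$ is rational. Hence $e(\pi^{-1}(Z))$ is a unirational $(k+1)$-fold through $y$ disjoint from $S$. If $Z$ also avoids $H^{\rm sing}$, it is rational by Facts \ref{facts}(4). This proves (1).

Unirational complex surfaces are rational by Castelnuovo's theorem, so for (2) we only need a rational curve $Z\subset H$ disjoint from $\pi(e^{-1}(S))$. If $\dim H\ge2$, a general deformation of a free rational curve on $H$ avoids this finite set (\cite[II.3.7]{Ko}). If $\dim H=1$, we take $Z=H\cong\PP^1$ and claim that $e^{-1}(S)=\emptyset$. We may assume $\dim Y\ge3$. The curves of $H$ are free of anticanonical degree $3$. The free rational curves of this degree meeting $S$ form finitely many one-dimensional families, so they lie in a closed subset of dimension at most $2$. The general point $y$ is outside this subset, and the claim follows.
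\end{proof}

\section{Binomial polynomials}

\begin{ntt}
For $f\in\QQ[t]$ we put $\nabla f(t):=f(t)-f(t-1)$. For $m\ge1$ we put
$$P_m(t):=\frac{t(t+1)\cdots(t+m-1)}{m!},\qquad R_m(t):=P_m(t)+P_m(t-1).$$
\end{ntt}

\begin{lem}\label{poly}
Let $m\ge1$.
\begin{enumerate}
\item $\nabla R_{m+1}=R_m$ and $\nabla\bigl(P_{m+1}(2t)\bigr)=R_m(2t)$.
\item $R_{m+1}(t)$ and $P_{m+1}(2t)$ have non-negative coefficients and no constant term. Their coefficients of $t$ are $\frac{m-1}{m(m+1)}$ and $\frac{2}{m+1}$, respectively.
\item $R_1(t)=2t-1$. If $m\ge2$, then $R_m(0)=0$, $R_m(1)=1$ and $R_m(2)=m+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Each identity in (1) is a sum of two instances of Pascal's rule $\nabla P_{m+1}=P_m$. Parts (2) and (3) are read off from the definitions and the factorization $R_{m+1}(t)=P_m(t)\,(2t+m-1)/(m+1)$.
\end{proof}

\section{Chern characters of minimal families}

\begin{dfn}
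Let $D$ be a $\QQ$-divisor on a projective manifold $Y$. For a polynomial $f=\sum_kf_kt^k\in\QQ[t]$ of degree $m$, we define a class of codimension $m$ by
$$\ch_f(Y,D):=\sum_{k=0}^mf_k\,k!\ch_k(Y)\,D^{m-k},$$
where $\ch_0(Y)=\dim Y$. In other words, we sum the homogeneous polynomial $D^mf(z/D)$ over the Chern roots $z$ of $T_Y$. For example,
$$\ch_{R_1}(Y,D)=2c_1(Y)-(\dim Y)D.$$
\end{dfn}

\begin{prop}\label{diff}
Let $Y\vdash H$ have polarization $L$, and let $D$ be a $\QQ$-divisor on $Y$ with $D\cdot C=1$. Let $f\in\QQ[t]$ have degree $m+1$ and no constant term, and put $g:=\nabla f$. Then
$$T\bigl(\ch_f(Y,D)\bigr)=\ch_g(H,L)+\bigl(g(0)+g(1)\bigr)L^m.$$
In particular, for $c\in\QQ$,
\begin{equation}\label{step}
\ch_f(Y,D)\ge cD^{m+1}\ \Longrightarrow\ \ch_g(H,L)\ge\bigl(c-g(0)-g(1)\bigr)L^m.
\end{equation}
\end{prop}

\begin{proof}
Put $n:=\dim Y$. In the Grothendieck group of $H$ we have $\pi_!\OO_U(-\Sigma)=0$ and $\pi_!\OO_U(\Sigma)=\OO_H+L^{-1}$. Hence $\pi_!(T_\pi(-\Sigma))=L+\OO_H$ by Lemma \ref{Tlem}(1). Since the curves are free, $R^1\pi_*(e^*T_Y(-\Sigma))=0$, and Facts \ref{facts}(2) gives
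$$T_H+\OO_H+L=\pi_!\bigl((e^*T_Y-\OO_U^{\oplus n})(-\Sigma)\bigr).$$
Let $z_j$ be the Chern roots of $T_H\oplus\OO_H\oplus L$. By Grothendieck--Riemann--Roch,
\begin{align*}
\sum_j\exp(z_j)&=\pi_*\Bigl(e^*(\ch(Y)-n)\cdot\exp(-\Sigma)\cdot\operatorname{td}(T_\pi)\Bigr)\\
&=T(\ch(Y)-n)\cdot\frac{L}{1-\exp(-L)}.
\end{align*}
For the second equality, note that $\Sigma$ annihilates $e^*(\ch(Y)-n)$, so we may replace $\exp(-\Sigma)$ by $1$ and $c_1(T_\pi)=2\Sigma+\pi^*L$ by $\pi^*L$.

Multiply both sides by the power series $(1-\exp(-L))/L$ and compare the terms of codimension $k-1$. For $k\ge1$ we get
$$T\bigl(k!\ch_k(Y)\bigr)=\sum_j\frac{z_j^k-(z_j-L)^k}{L},$$
where each quotient is read as a polynomial in $z_j$ and $L$. Now multiply by $f_kL^{m+1-k}$ and sum over $1\le k\le m+1$. By Lemma \ref{Tlem}(2), the result is
$$T\bigl(\ch_f(Y,D)\bigr)=\sum_jL^mg(z_j/L).$$
The roots of $T_H$ contribute $\ch_g(H,L)$, and the remaining roots $0$ and $L$ contribute $(g(0)+g(1))L^m$. Finally, \eqref{step} follows by applying $T$ and using Lemma \ref{Tlem}(2) and (3).
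\end{proof}

\begin{ntt}
Given a chain $X\vdash H_1\vdash H_2\vdash\cdots$, let $d_i$ be the dimension of $H_i$ and $L_i$ its polarization. For $i\ge2$, let $a_i\ge1$ be the $L_{i-1}$-degree of the curves parametrized by $H_i$. We put
$$\delta:=d_1+2,\qquad\varepsilon_i:=(i-1)\Bigl(\frac{\delta}{i(i+1)}-1\Bigr).$$
\end{ntt}

\begin{prop}\label{bound}
Let $X\vdash H_1\vdash\cdots\vdash H_i$ be a chain such that $\ch_2(X),\ldots,\ch_{i+1}(X)$ are nef and $\delta\ge i(i+1)$. Assume that
\begin{equation}\label{degrees}
a_2\le2\ \text{ if }i\ge2,\qquad a_j=1\ \text{ for }3\le j\le i.
\end{equation}
Then $2c_1(H_i)\ge(d_i+\varepsilon_i)L_i$.
\end{prop}

\begin{proof}
We must show $\ch_{R_1}(H_i,L_i)\ge\varepsilon_iL_i$. The ample $\QQ$-divisor $D:=-K_X/\delta$ has degree $1$ on the curves of $H_1$. Let $f$ have degree $i+1$, non-negative coefficients and no constant term, and put $g:=\nabla f$. The terms of $\ch_f(X,D)$ with $k\ge2$ are nef, so $\ch_f(X,D)\ge\delta f_1D^{i+1}$. By \eqref{step},
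\begin{equation}\label{first}
\ch_g(H_1,L_1)\ge cL_1^i,\qquad\text{where }c:=\delta f_1-g(0)-g(1).
\end{equation}
If $i=1$, we take $f=t^2$. Then $g=R_1$ and $c=0=\varepsilon_1$, as required.

Let $i\ge2$. We take $f=R_{i+1}(t)$ if $a_2=1$, and $f=P_{i+1}(2t)$ if $a_2=2$. By Lemma \ref{poly}, $g(t)=R_i(a_2t)$ in both cases, and
$$c=\begin{cases}
\dfrac{(i-1)\delta}{i(i+1)}-1=\varepsilon_i+i-2&\text{if }a_2=1,\\[10pt]
\dfrac{2\delta}{i+1}-(i+2)=2i\Bigl(\dfrac{\delta}{i(i+1)}-1\Bigr)+i-2&\text{if }a_2=2.
\end{cases}$$
Thus $c\ge\varepsilon_i+i-2$. Dividing \eqref{first} by $a_2^i$, we obtain
$$\ch_{R_i}(H_1,L_1/a_2)\ge(\varepsilon_i+i-2)(L_1/a_2)^i.$$
Now apply \eqref{step} to $H_j\vdash H_{j+1}$ for $j=1,\ldots,i-1$ in turn, with the divisor $L_j/a_{j+1}$, which equals $L_j$ for $j\ge2$. The polynomial becomes successively $R_{i-1},\ldots,R_1$. By Lemma \ref{poly}(3), the constant drops by $1$ in each of the first $i-2$ steps and is unchanged in the last. We arrive at $\ch_{R_1}(H_i,L_i)\ge\varepsilon_iL_i$.
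\end{proof}

\section{Proof of Theorem \ref{main}}

All families $X\vdash H_1$ have the same dimension by Facts \ref{facts}(1), so $\delta>N(N-1)$ for every chain.

\begin{proof}[Proof of (1)]
We show by induction on $i$ that every chain $X\vdash H_1\vdash\cdots\vdash H_i$ with $1\le i\le N-1$ satisfies \eqref{degrees} and
\begin{equation}\label{dims}
d_i\ge\frac{\delta}{i}-i-1.
\end{equation}
This suffices. Indeed, \eqref{dims} gives $d_i>N-i-1\ge0$, and $\varepsilon_i\ge0$, so $-K_{H_i}$ is ample by Proposition \ref{bound}. Hence $H_i$ is Fano.

For $i=1$, condition \eqref{degrees} is empty and \eqref{dims} is an equality. Consider a chain of length $i+1\le N-1$. By induction, Proposition \ref{bound} applies to $H_i$. Intersecting its inequality with a curve parametrized by $H_{i+1}$ and using Facts \ref{facts}(1), we get
\begin{equation}\label{squeeze}
2(d_i+1)\ \ge\ 2(d_{i+1}+2)\ \ge\ a_{i+1}(d_i+\varepsilon_i).
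\end{equation}
Since $N\ge i+2$, we have $\delta>(i+1)(i+2)$. If $i=1$, then $d_1>4$, and \eqref{squeeze} forces $a_2\le2$. If $i\ge2$, then $\varepsilon_i>2(i-1)/i\ge1$, and \eqref{squeeze} forces $a_{i+1}=1$. This proves \eqref{degrees} for $i+1$. Moreover, \eqref{squeeze} and \eqref{dims} give
$$2(d_{i+1}+2)\ge d_i+\varepsilon_i\ge\frac{\delta}{i}+\frac{(i-1)\delta}{i(i+1)}-2i=2\Bigl(\frac{\delta}{i+1}-i\Bigr),$$
which is \eqref{dims} for $i+1$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $H_0:=X$ and $S_0:=\emptyset$. For $i=0,\ldots,N-2$ in turn, choose a general point $x_i\in H_i\setminus S_i$ and a family $H_i\vdash H_{i+1}$ through $x_i$, and let $S_{i+1}:=S_i'\subset H_{i+1}$ be the finite set of Lemma \ref{cone}(1). By part (1), each of $H_1,\ldots,H_{N-1}$ is Fano, so these choices are possible.

If $N=2$, then $S_{N-2}=\emptyset$. If $N\ge3$, then $\delta>(N+1)(N-2)$, so $d_{N-2}>2$ by \eqref{dims}. In either case, Lemma \ref{cone}(2) gives a rational surface in $H_{N-2}$ through $x_{N-2}$ disjoint from $S_{N-2}$. Applying Lemma \ref{cone}(1) $N-2$ times, we obtain a rational $N$-fold in $X$ through the general point $x_0$.
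\end{proof}

\end{document}
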